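\documentclass[a4paper,12pt]{amsproc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[]{The $p$-adic constant for mock modular forms associated to arbitrary newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bringmann, Guerzhoy and Kane turned mock modular forms into $p$-adic modular forms by subtracting Eichler integrals of the shadow $g$. The correction involves a $p$-adic constant $\delta_g$, whose valuation Tajima determined for CM forms of weight $2$ with rational coefficients at inert primes. We treat every newform $g\in S_k(\Gamma_0(N))$, with or without CM, at primes $p\nmid 6N$. The constant exists exactly when the Galois representation of $g$ is indecomposable at $p$. Let $C_g$ be the congruence number of $g$. At a non-ordinary prime we show that $0\le v_p(C_g\delta_g)\le (k-2)/(p-1)$, and that $C_g\delta_g$ is a unit for $k\le p+1$. At an ordinary prime, outside one residual exception, we show in every weight that $-v_p(C_g\delta_g)$ is the depth to which $g$ has a companion form. Under the same condition, $1/\delta_g$ is interpolated by an analytic function on the Hida family.
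\end{abstract}

\section{Introduction}

Since the thesis of S.~Zwegers \cite{Zw}, Ramanujan's mock theta functions have been understood as holomorphic parts $F^+$ of harmonic Maass forms $F$. Such holomorphic parts are called mock modular forms. They become modular when a non-holomorphic integral of a cusp form is added. The $p$-adic theory asks for a holomorphic correction that makes them $p$-adic modular forms.

Let $g=\sum a_g(n)q^n\in S_k(\Gamma_0(N))$ be a normalized newform with Hecke field $K_g$. Let $F$ be good for $g$ in the sense of J.~H.~Bruinier, K.~Ono and R.~C.~Rhoades \cite{BOR}, and write $F^+=\sum a^+(n)q^n$. The Eichler integrals of $g(q)$ and $g(q^p)$ are
\[
E_g=\sum_{n>0}n^{1-k}a_g(n)q^n,\qquad E_{g|V}=\sum_{n>0}n^{1-k}a_g(n/p)q^n .
\]
P.~Guerzhoy, Z.~Kent and K.~Ono \cite{GKO} showed that $G:=F^+-a^+(1)E_g$ has coefficients in $K_g$. We fix a prime $p\nmid 6N$ and an embedding $\overline{\Q}\subset\overline{\Q}_p$. Following K.~Bringmann, P.~Guerzhoy and B.~Kane \cite{BGK}, we put
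\[
\mathcal F_{\gamma,\delta}:=G-\gamma E_g-\delta E_{g|V}\qquad(\gamma,\delta\in\overline{\Q}_p).
\]
The \emph{$p$-adic constant} $\delta_g$ is the value of $\delta$ for which some $\mathcal F_{\gamma,\delta}$ is a $p$-adic modular form.

When $g$ has CM and $p$ is inert, this constant was constructed in \cite{BGK} and is usually written $\alpha_g$. Guerzhoy \cite{Gu} studied such constants for elliptic curves, and L.~Candelori and F.~Castella \cite{CC} interpreted the corrections in de Rham cohomology. R.~Tajima proved that $\alpha_g$ is a unit if $\dim S_k(\Gamma_0(N))=1$ \cite{T1}. For CM forms of weight $2$ with rational coefficients, he proved that $\alpha_g$ times the modular degree is a unit \cite{T2}. More recently he obtained non-vanishing results for newforms with real coefficients \cite{T3}. Here we remove the assumptions on the weight, the Hecke field and complex multiplication from the valuation problem.

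We begin with existence. Call $g$ \emph{locally split} if its $p$-adic Galois representation is a sum of two characters on a decomposition group at $p$. This can happen only if $g$ is ordinary, that is, if $a_g(p)$ is a unit.

\begin{thm}\label{thmA}
Some $\mathcal F_{\gamma,\delta}$ is a $p$-adic modular form of weight $2-k$ if and only if $g$ is not locally split. In that case the pair $(\gamma,\delta)$ is unique, the form is overconvergent, and $\delta_g:=\delta$ is nonzero and independent of $F$.
\end{thm}

The ``if'' part is essentially the method of \cite{CC}. To state the main result we need two invariants. The first is the congruence number $C_g$, the largest modulus to which $g$ is congruent to a form orthogonal to it (Definition \ref{defC}).

The second is defined for ordinary $g$. Let $\beta,\beta'$ be the roots of $x^2-a_g(p)x+p^{k-1}$, with $\beta$ a unit. The series
\[
E^*:=E_g-\beta E_{g|V}
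\]
has integral coefficients. The \emph{companion depth} $t_g\in[0,\infty]$ is the supremum of $v_p(c)$ over all $c$ such that $E^*$ is congruent modulo $c$ to a $p$-adic modular form of weight $2-k$. Such a congruence is the analogue modulo $c$ of the companion forms studied by B.~H.~Gross \cite{Gr}. We use the condition
\begin{equation}\label{H}
k\not\equiv2\pmod{p-1}\qquad\text{or}\qquad v_p\big(a_g(p)^2-1\big)=0 .
\end{equation}

\begin{thm}\label{main}
Let $g\in S_k(\Gamma_0(N))$ be any normalized newform and let $p\nmid 6N$.
\begin{enumerate}
\item If $g$ is not ordinary, then
\[
0\le v_p(C_g\delta_g)\le\Big\lfloor\frac{k-2}{p-1}\Big\rfloor .
\]
Moreover, $C_g\delta_g$ is a unit if $k\le p+1$.
\item Let $g$ be ordinary and not locally split. If $k=2$ or \eqref{H} holds, then
\[
v_p(C_g\delta_g)=-t_g .
\]
\end{enumerate}
\end{thm}

In weight $2$ with rational coefficients, $C_g$ and the modular degree have the same valuation at $p\nmid N$ \cite{ARS}. So (1) contains the main theorem of \cite{T2}. It also shows that, for a CM form of any weight, $\alpha_g$ is a unit at all but finitely many inert primes. Proposition \ref{unit} decides in every weight when $C_g\delta_g$ is a unit in (1). Neither part assumes that the residual representation is irreducible or that the Hecke algebra is Gorenstein.

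The constants attached to different weights are also related. We put $\delta_g^{-1}=0$ when $g$ is locally split.

\begin{thm}\label{thmC}
Let $\mathbf g\in\I[\![q]\!]$ be a Hida family of tame level $N$ whose members satisfy \eqref{H}. There is an element $\mathcal D\in\I$ with the following property. If $\phi:\I\to\overline{\Q}_p$ specializes $\mathbf g$ to the ordinary stabilization of a newform $g\in S_k(\Gamma_0(N))$, then
\[
\phi(\mathcal D)=\Big(1-\frac{\beta'}{\beta}\Big)\,\delta_g^{-1}.
\]
\end{thm}

Thus the $p$-adic constants satisfy Kummer congruences, and among these members the zeros of $\mathcal D$ are exactly the locally split forms.

Two questions remain open. For non-ordinary $g$ with $k>p+1$, we confine the valuation to an interval but do not always determine it. We also do not settle the question of Greenberg and Coleman, whether a locally split newform must have CM. It has a positive answer in weight $2$ \cite{Zh}; see \cite{GV,CWE} for partial results in higher weight. By Theorem \ref{thmA}, it asks whether $\delta_g$ exists for every non-CM form.

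Here is the idea of the proof. The argument of \cite{T2} goes through the formal group of an elliptic curve. We work on the modular curve instead, with the weakly holomorphic form obtained by applying $p^{k-1}T_p-a_g(p)$ to $G$. By Serre duality, $C_g$ clears the denominators of this form, which gives the lower bound in (1). The other statements come from the poles of $\mathcal F_{\gamma,\delta}$ at the supersingular points. The use of residues at these points goes back to R.~Coleman's $p$-adic inner product \cite{C1}. The family version is close in spirit to the duality of G.~Boxer and V.~Pilloni \cite{BP}.

\section{Harmonic Maass forms and congruence numbers}

In this section, we choose an integral normalization of the mock modular form. The main references are \cite{BF,BOR}.

Let $L/\Q_p$ be a finite extension containing $K_g$, $\beta$ and $\beta'$, enlarged when necessary. Let $\OO$ be its ring of integers, $\varpi$ a uniformizer and $\F$ the residue field. We normalize $v_p(p)=1$. The \emph{principal part} of $\sum c(n)q^n$ is $\sum_{n\le0}c(n)q^n$, and $\CT$ denotes the constant term. Operators act on the right:
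\[
\Big(\sum c(n)q^n\Big)\Big|U=\sum c(pn)q^n,\qquad \Big(\sum c(n)q^n\Big)\Big|V=\sum c(n)q^{pn}.
\]
We also put $\theta=q\,d/dq$.

Let $M^\sharp_{w}$ be the space of weakly holomorphic forms of weight $w$ on $\Gamma_0(N)$ with poles only at the cusp $\infty$. Let $M_k^\circ$ be the space of holomorphic forms of weight $k$ that vanish at every cusp other than $\infty$. We write $M^\sharp_w(\OO)$, $M^\circ_k(L)$ and so on to specify the coefficients at $\infty$.

\begin{dfn}[\cite{BOR}]
A harmonic Maass form $F$ of weight $2-k$ on $\Gamma_0(N)$ is \emph{good} for $g$ if its principal part at $\infty$ lies in $K_g[q^{-1}]$, its principal parts at the other cusps are constant, and $\xi_{2-k}F=g/\|g\|^2$.
\end{dfn}

Good forms exist \cite{BOR}. Put $\ell_g(f)=(f,g)/\|g\|^2$. This is the coefficient of $g$ in the Hecke decomposition of $f$, so $\ell_g$ is defined over $K_g$. With the Petersson product normalized as in the Bruinier--Funke pairing \cite{BF}, we have
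\begin{equation}\label{BFpair}
\CT(Gf)=\ell_g(f)\qquad(f\in M_k^\circ).
\end{equation}

\begin{dfn}\label{defC}
The \emph{congruence number} $C_g\in\OO$ is defined, up to a unit, by $\ell_g(M_k^\circ(\OO))=C_g^{-1}\OO$.
\end{dfn}

If $k=2$, then $M_k^\circ=S_k$. If $g$ is not ordinary, then replacing $M_k^\circ$ by $S_k$ does not change $C_g$, because Eisenstein series are ordinary.

\begin{lem}\label{dual}
Let $k\ge2$ be even.
\begin{enumerate}
\item A polynomial $P\in L[q^{-1}]$ is the principal part of an element of $M^\sharp_{2-k}(L)$ if and only if $\CT(Pf)=0$ for all $f\in M_k^\circ(L)$.
\item An element of $M^\sharp_{2-k}(L)$ with integral principal part lies in $M^\sharp_{2-k}(\OO)$.
\item Every $\OO$-linear map $M_k^\circ(\OO)\to\OO$ has the form $f\mapsto\CT(Pf)$ with $P\in\OO[q^{-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Serre duality; see \cite{Bo}. If (2) failed, we could rescale and reduce to get a nonzero holomorphic form over $\F$ of weight $2-k\le0$ that vanishes at $\infty$. There is no such form. For (3), a long enough truncation of the $q$-expansion is injective on $M_k^\circ(\OO)/\varpi$. Hence it is a split injection on $M_k^\circ(\OO)$.
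\end{proof}

Define
\[
\TT=p^{k-1}U+V-a_g(p),\qquad Q(U)=1-a_g(p)U+p^{k-1}U^2,\qquad E^{[p]}=\sum_{p\nmid n}n^{1-k}a_g(n)q^n .
\]
For every series $Y$ we have $Y|\TT|U=Y|Q(U)$. The Hecke relations for $g$ give
\begin{equation}\label{hecke}
E_g|\TT=0,\qquad E_{g|V}|\TT=E^{[p]},\qquad E_g|Q(U)=E_{g|V}|Q(U)=0 .
\end{equation}
In weight $2-k$ we have $\TT=p^{k-1}T_p-a_g(p)$. So $\TT$ preserves $M^\sharp_{2-k}$ and kills the non-holomorphic part of $F$. It follows that $G|\TT\in M^\sharp_{2-k}(L)$.

\begin{lem}\label{X}
There is a series $X\in C_gG+M^\sharp_{2-k}(L)$ whose principal part $P$ lies in $\OO[q^{-1}]$. It satisfies
\[
\CT(Pf)=C_g\ell_g(f)\quad(f\in M_k^\circ(L)),\qquad R:=X|\TT\in M^\sharp_{2-k}(\OO).
\]
\end{lem}

\begin{proof}
Choose an integral $P$ representing $C_g\ell_g$ by Lemma \ref{dual}(3). By \eqref{BFpair} and Lemma \ref{dual}(1), we can add an element of $M^\sharp_{2-k}(L)$ to $C_gG$ so that the principal part becomes $P$. The principal part of $R$ is then $P|\TT$, and Lemma \ref{dual}(2) applies.
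\end{proof}

We fix $X$, $P$ and $R$ for the rest of the paper.

\section{The existence of the $p$-adic constant}

In this section, we recall $p$-adic modular forms and prove Theorem \ref{thmA}. The main references are \cite{Ka,Go,C2,CC}.

Let $\VV_w$ be the module of Katz $p$-adic modular forms of weight $w$ on $\Gamma_0(N)$ over $\OO$ that are meromorphic at the cusps. These are sections of $\omega^w$ over the ordinary locus. A \emph{$p$-adic modular form} means an element of $\VV_{w,L}=\VV_w\otimes L$. Let $M_w^\dagger\subset\VV_{w,L}$ be the subspace of overconvergent forms. We use the following standard facts.

\begin{enumerate}
\item[(a)] The $q$-expansion embeds $\VV_w$ in $\OO(\!(q)\!)$ with torsion-free cokernel. A nonzero constant is not in $\VV_{w,L}$ if $w\ne0$.
\item[(b)] The operators $U$ and $V$ preserve $\VV_w$ and $M_w^\dagger$. Consider the largest order of a pole at the cusps other than $\infty$. Over $L$ or over $\F$, the operator $V$ multiplies it by $p$, and $U$ divides it by at least $p$.
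\item[(c)] The reduction of an element of $\VV_w$ is a form over $\F$ with poles only at cusps and supersingular points. If its only pole is at $\infty$, then it lifts to $M_w^\sharp(\OO)$.
\end{enumerate}

\begin{lem}\label{oc}
Let $Y\in\VV_{w,L}$. If $Y|Q(U)$ is overconvergent, then so is $Y$. If $Y|Q(U)$ has no pole at the cusps other than $\infty$, then neither has $Y$.
\end{lem}

\begin{proof}
The second statement follows from (b), since $Q(0)=1$.

For the first, fix a bound for the poles at the cusps. Let $B$ be the Banach space of $p$-adic forms obeying it. Let $B_r\subset B$ be the dense subspace of $r$-overconvergent forms, with $r>0$ so small that $Y|Q(U)\in B_r$. The operator $U$ has norm at most $1$ on $B$ and is compact on the Banach space $B_r$. So $B_r$ is the sum of a finite-dimensional slope-zero part and a part on which $U^n\to0$.

By density, $e=\lim U^{n!}$ exists pointwise on $B$, its image is that slope-zero part, and $U^n\to0$ pointwise on its kernel. Thus $Y|e\in B_r$. Since $1/Q(U)=\sum a_g(p^i)U^i$, we also have
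\[
Y|(1-e)=\sum_{i\ge0}a_g(p^i)\,Y|Q(U)(1-e)U^i ,
\]
and this series converges in $B_r$.
\end{proof}

\begin{thm}[\cite{C2,CC,Sc,Fa}]\label{coh}
The operator $\theta^{k-1}$ maps $M^\dagger_{2-k}$ to $M_k^\dagger$. In the quotient $M_k^\dagger/\theta^{k-1}M^\dagger_{2-k}$, the classes $[g]$ and $[\theta^{k-1}G]$ form a basis of a two-dimensional subspace $D_g$ that is stable under $\varphi=p^{k-1}V$. With Hodge line $L[g]$ and jumps $0$ and $k-1$, this is the filtered $\varphi$-module of the Galois representation of $g$ at $p$. The eigenvalues of $\varphi$ are $\beta$ and $\beta'$.
\end{thm}

Suppose that $[g]$ is an eigenvector of $\varphi$. By weak admissibility its eigenvalue has valuation $k-1$. So $g$ is ordinary, and $D_g$ is a sum of two admissible lines. Conversely, in such a sum the Hodge line is stable under $\varphi$. Therefore
\begin{equation}\label{split}
g\text{ is locally split}\iff [g]\text{ and }[g|V]\text{ are linearly dependent.}
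\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
By \eqref{hecke}, the series $\mathcal F_{\gamma,\delta}|Q(U)=G|\TT|U$ is overconvergent for all $\gamma,\delta$.

Suppose that $\mathcal F_{\gamma,\delta}\in\VV_{2-k,L}$. It is overconvergent by Lemma \ref{oc}, so
\begin{equation}\label{rel}
[\theta^{k-1}G]=\gamma[g]+\delta[g|V].
\end{equation}
The left side is not a multiple of $[g]$. Hence $\delta\ne0$, and $[g]$ and $[g|V]$ are independent. So $g$ is not locally split, and $(\gamma,\delta)$ is unique. Another choice of $F$ changes $G$ by a weakly holomorphic form and a multiple of $E_g$, which does not affect $\delta$.

Conversely, if $g$ is not locally split, then \eqref{rel} has a solution by \eqref{split}. So $\mathcal F_{\gamma,\delta}+c\in M^\dagger_{2-k}$ for some constant $c$. This suffices if $k=2$. If $k>2$, applying $Q(U)$ shows that the constant $Q(1)c$ lies in $M^\dagger_{2-k}$. We have $Q(1)\ne0$ by Deligne's bound, so $c=0$ by (a).
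\end{proof}

\begin{remark}
If $a_g(p)=0$, the boundedness of the coefficients of $\mathcal F_{\gamma,\delta_g}$ gives
\[
\delta_g=\lim_{m\to\infty}\frac{p^{(2m+1)(k-1)}\,a^+(p^{2m+1})}{(-p^{k-1})^m}.
\]
So $\delta_g$ is the constant $\alpha_g$ of \cite{BGK,T2} for CM forms at inert primes.

A CM form is locally split at a split prime. Hence the equality $\alpha_g=0$ at split primes, recalled in \cite{T2}, does not mean that $F^+$ itself is a $p$-adic modular form in the above sense.
\end{remark}

Now let $g$ be ordinary. The form $g-\beta\, g|V$ has $U$-eigenvalue $\beta'$, so $E^*|U=\beta^{-1}E^*$. Together with \eqref{hecke}, this gives
\begin{equation}\label{Estar}
E^*=\sum_{i\ge0}\beta^{-i}E^{[p]}|V^i\in q\OO[\![q]\!],\qquad E^*|\TT=-\beta E^{[p]} .
\end{equation}

\begin{lem}[cf.\ \cite{BE}]\label{comp}
If $g$ is locally split, then $E^*\in\VV_{2-k}$.
\end{lem}

\begin{proof}
We have $\varphi[g]=\beta'[g]$, that is, $[g-\beta\,g|V]=0$. So $E^*+c\in M^\dagger_{2-k}$ for a constant $c$. If $k=2$, then $c$ is itself modular. If $k>2$, applying $Q(U)$ gives $c=0$ as above. Integrality follows from (a) and \eqref{Estar}.
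\end{proof}

\section{Expansions at the supersingular points}

In this section, we estimate poles and residues at the supersingular points. Local computations can be made on the curve of level $\Gamma_0(N)\cap\Gamma(3)$, whose degree over $X_0(N)$ is prime to $p$. Let $x$ be the expansion of $E_{p-1}$ in a local basis of $\omega$. The Hasse invariant $A=E_{p-1}\bmod p$ has simple zeros. So $x$ is a coordinate on each supersingular disc, defined over an unramified extension of $\Z_p$.

Let $\KK_w^+$ be the $\OO$-module of sections of $\omega^w$ on the completion along the supersingular points. Let $\KK_w$ be the $p$-adic completion of $\KK_w^+[1/x]$. We have $\VV_w\subset\KK_w$, and $U$ and $V$ extend to $\KK_w$. The Hecke operator $\TT$ preserves $\KK^+_{2-k}$.

We identify forms of weight $2$ with differentials by $u\mapsto u\,dq/q$. Let $\Res:\KK_2\to\OO$ be the sum of the residues at the supersingular points. Suppose that $Y\in\VV_{2-k,L}$ has no pole at the cusps other than $\infty$. The residue theorem gives
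\begin{equation}\label{resthm}
\Res(Yf)=-\CT(Yf)\qquad(f\in M_k^\circ(L)).
\end{equation}
In weight $2$, the operator $U$ is the trace of the Frobenius lift on differentials, so it preserves $\Res$. Hence
\begin{equation}\label{adj}
\Res\big(Y\cdot (f|V)\big)=\Res\big((Y|U)\cdot f\big)\qquad(Y\in\KK_{2-k},\ f\in\KK_k).
\end{equation}

For $Y\in\KK_{2-k}/\varpi$, let $m(Y)\in\Z\cup\{-\infty\}$ be the maximum of $-\operatorname{ord}Y$ over the supersingular points.

\begin{lem}\label{pole}
Let $0\ne Y\in\KK_{2-k}/\varpi$ and $a\in\F^\times$.
\begin{enumerate}
\item We have $m(Y|V)=p\,m(Y)-(k-2)$.
\item If $m(Y|V-aY)<m(Y)$, then $(p-1)m(Y)=k-2$ and $a^2=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\F$ we have $Y|V=A^{k-2}\,\mathrm{Fr}^*Y$, where $\mathrm{Fr}$ is the Frobenius morphism of the curve. It permutes the supersingular points and multiplies orders by $p$. This gives (1).

In (2) we must have $m(Y|V)=m(Y)$, so $(p-1)m(Y)=k-2$. Then $u=A^{m(Y)}Y$ has weight $0$. It is regular at all supersingular points and nonzero at one of them. Since $A|V=A$, the function $u|V-au$ vanishes at every supersingular point $z$. That is, $u(\mathrm{Fr}\,z)=a\,u(z)$. The supersingular points of $X_0(N)$ are fixed by $\mathrm{Fr}^2$, so $a^2=1$.
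\end{proof}

\begin{proposition}\label{resbound}
Let $Y\in M^\dagger_{2-k}$ and $c\in L$. Suppose that $\theta^{k-1}Y+c\,g|V$ is a weakly holomorphic form of level $N$. Then for every $f\in M_k^\circ(\OO)$,
\[
v_p(\Res(Yf))\ge v_p(c)-\Big\lfloor\frac{k-2}{p-1}\Big\rfloor .
\]
\end{proposition}

\begin{proof}
By Bol's identity, $\theta^{k-1}$ is an algebraic differential operator from $\omega^{2-k}$ to $\omega^k$. It is defined over $\Z_p$ by the $q$-expansion principle. Its symbol is a power of the Kodaira--Spencer isomorphism. Since $k-1$ is odd, its formal adjoint is $-\theta^{k-1}$, as one checks at the cusp.

Fix a supersingular disc. There $\theta^{k-1}$ is a polynomial in $d/dx$ whose coefficients are integral power series, and the leading coefficient is a unit. Solve $\theta^{k-1}I=f$ with zero initial conditions. Differentiating the equation repeatedly shows that all derivatives of $I$ at $x=0$ are integral. Thus
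\[
I=\sum_{n\ge k-1}i_n\frac{x^n}{n!},\qquad v_p(i_n)\ge0 .
\]
This series converges on the open disc, because the Gauss--Manin connection is trivial there \cite{C2}. By adjointness, on an annulus at the boundary of the disc,
\[
\operatorname{res}(Yf)=-\operatorname{res}(I\,\theta^{k-1}Y)=c\operatorname{res}\big(I\cdot(g|V)\big).
\]

Let $h\in S_k(\Gamma_0(N),\Z_p)$. Write $h|V=\sum_{n\in\Z}d_nx^{-n-1}dx$, using the dual of the chosen basis of $\omega^{2-k}$. On the circle $v_p(x)=1/2$ the canonical subgroup $H$ exists, and
\[
(h|V)(E,\omega)=h(E/H,\check\pi^*\omega).
\]
Here $\check\pi$ is the dual of $E\to E/H$, and $\check\pi^*\omega$ has valuation $v_p(x)$ \cite[Chapter 3]{Ka}. So $h|V$ has valuation at least $-k/2$ on this circle, which means that $v_p(d_n)\ge(n+1-k)/2$. For $n\ge k-1$ we get
\[
v_p(d_n/n!)\ge\frac{n+1-k}{2}-\frac{n-1}{p-1}\ge-\frac{k-2}{p-1}.
\]
The numbers $d_n$ lie in an unramified extension, so $v_p(d_n/n!)\ge-\lfloor (k-2)/(p-1)\rfloor$. By linearity the same bound holds for $h=g$. The residue of $I\cdot(g|V)$ is $\sum i_nd_n/n!$, and summing over the discs gives the claim.
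\end{proof}

\section{Proof of the main theorems}

When $g$ is not locally split, let $(\gamma,\delta_g)$ be the pair of Theorem \ref{thmA}. With $X$ as in Lemma \ref{X}, put
\[
c:=C_g\delta_g,\qquad \XX:=X-C_g\gamma E_g-c\,E_{g|V}\in M^\dagger_{2-k}.
\]
The principal part of $\XX$ is $P$. By \eqref{hecke},
\begin{equation}\label{key}
\XX|\TT=R-c\,E^{[p]},\qquad \XX|Q(U)=R|U .
\end{equation}
By Lemma \ref{oc}, $\XX$ has no pole at the cusps other than $\infty$.

\subsection{Non-ordinary primes}

\begin{proof}[Proof of the inequalities in Theorem \ref{main}(1)]
Here $Q(U)\equiv1\pmod\varpi$, so $Q(U)$ preserves the supremum norm of a bounded series. Since $R|U$ is integral, $\XX$ is integral. The coefficient of $q$ in the first equation of \eqref{key} now shows that $c\in\OO$.

For the upper bound, choose $f\in M_k^\circ(\OO)$ with $C_g\ell_g(f)=1$. Then $\Res(\XX f)=-1$ by \eqref{resthm} and Lemma \ref{X}. The form
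\[
\theta^{k-1}\XX+c\,g|V=\theta^{k-1}X-C_g\gamma\, g
\]
is weakly holomorphic. So Proposition \ref{resbound} gives $0\ge v_p(c)-\lfloor(k-2)/(p-1)\rfloor$.
\end{proof}

\begin{proposition}\label{unit}
Let $g$ be non-ordinary. Put $s=\lfloor(k-2)/p\rfloor$ and $k_1=k-s(p-1)$. Then $C_g\delta_g$ is a unit if and only if $C_g\ell_g(E_{p-1}^sf)$ is a unit for some $f\in M^\circ_{k_1}(\OO)$.
\end{proposition}

\begin{proof}
All congruences are modulo $\varpi$. Note that $k_1\ge2$, that $\TT\equiv V$, and that
\[
C_g\ell_g(E^s_{p-1}f)\equiv\CT(Pf).
\]

Suppose that $c\equiv0$. Then $\XX|V\equiv R$ by \eqref{key}, so $m(\XX)\le s$ by Lemma \ref{pole}(1). By (c), $A^s\XX$ lifts to $M^\sharp_{2-k_1}(\OO)$. Hence $\CT(Pf)\equiv0$ for all $f\in M^\circ_{k_1}(\OO)$.

Conversely, suppose that $\CT(Pf)\equiv0$ for all such $f$. By Lemma \ref{dual}(3), some polynomial congruent to $P$ annihilates $M^\circ_{k_1}(\OO)$. By the other parts of that lemma, it is the principal part of some $Y\in M^\sharp_{2-k_1}(\OO)$. The reduction $A^{-s}Y$ has weight $2-k$, and $(A^{-s}Y)|V$ has no supersingular pole by Lemma \ref{pole}(1). So $R-(A^{-s}Y)|V$ is a holomorphic form over $\F$ of weight $2-k$ that vanishes at $\infty$. It is therefore zero. Thus the coefficient of $q$ in $R$ is divisible by $\varpi$, and $c\equiv0$ by \eqref{key}.
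\end{proof}

If $k\le p+1$, then $s=0$, and the criterion holds by the definition of $C_g$. This completes the proof of Theorem \ref{main}(1).

\subsection{Ordinary primes}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put
\begin{equation}\label{Z}
Z:=\XX-c\beta^{-1}E^*=X-(C_g\gamma+c\beta^{-1})E_g .
\end{equation}
The first expression shows that $Z$ has bounded coefficients. The second shows that $Z$ has principal part $P$ and that $Z|\TT=R$. So $(Z-P)|\TT$ is integral. Modulo $\varpi$ we have $\TT=V-a_g(p)$, which is injective on $q\F[\![q]\!]$. Hence $Z\in\OO(\!(q)\!)$.

We claim that $Z$ is not congruent modulo $\varpi$ to any $Y\in\VV_{2-k}$. Otherwise
\[
Y|V-a_g(p)Y\equiv R\pmod\varpi .
\]
By (b), the reduction of $Y$ has no pole at the cusps other than $\infty$. If $m(Y)>0$, then Lemma \ref{pole}(2) gives $k>2$, $k\equiv2\pmod{p-1}$ and $a_g(p)^2\equiv1\pmod\varpi$, which is excluded. So the reduction of $Y$ lifts to $M^\sharp_{2-k}(\OO)$. It follows that
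\[
C_g\ell_g(f)=\CT(Zf)\equiv0\pmod\varpi\qquad(f\in M_k^\circ(\OO)).
\]
This contradicts the definition of $C_g$, and proves the claim.

Thus the class of $Z$ in the torsion-free module $\OO(\!(q)\!)/\VV_{2-k}$ is not divisible by $\varpi$. By \eqref{Z}, after inverting $p$ we have $E^*=-\beta c^{-1}Z$ in this module. Therefore $c^{-1}\in\OO$, and the class of $E^*$ is divisible by $c^{-1}$ and by nothing of larger valuation. This says that $t_g=-v_p(c)$.
\end{proof}

\subsection{Hida families}

We first express $\delta_g^{-1}$ by a formula that does not involve the mock modular form.

\begin{proposition}\label{local}
Let $g$ be ordinary and assume \eqref{H}. There is a unique $Y_g\in\KK_{2-k}$ with $Y_g|(V-\beta)=E^{[p]}$. It satisfies
\[
\Res\big(Y_g\cdot(g-\beta'g|V)\big)=\Big(1-\frac{\beta'}\beta\Big)\delta_g^{-1}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{pole}(2) and \eqref{H}, the operator $V-\beta$ is injective on $\KK_{2-k}/\varpi$. This gives uniqueness.

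We next find $Y_0\in\VV_{2-k}$ and $R_0\in M^\sharp_{2-k}(\OO)$ with
\begin{equation}\label{Y0}
Y_0|\TT=E^{[p]}-R_0,\qquad \Res(Y_0g)=\delta_g^{-1}.
\end{equation}
If $g$ is not locally split, take
\[
Y_0=-c^{-1}\XX=-c^{-1}Z-\beta^{-1}E^*,\qquad R_0=c^{-1}R .
\]
Both are integral by the previous proof. Then \eqref{Y0} follows from \eqref{key}, \eqref{resthm} and $\CT(\XX g)=C_g$. If $g$ is locally split, take $Y_0=-\beta^{-1}E^*$ and $R_0=0$. Then \eqref{Y0} follows from Lemmas \ref{comp} and \ref{oc}, together with \eqref{Estar} and \eqref{resthm}.

The operator $\TT$ is bijective on $\KK^+_{2-k}$. It suffices to check this modulo $\varpi$, where $\TT=V-\beta$. If $k>2$, then $V$ is $x$-adically topologically nilpotent by Lemma \ref{pole}(1). If $k=2$, this holds on the sections vanishing at the supersingular points. On the quotient by those sections we have $V^2=1$, while $\beta^2\ne1$ in $\F$.

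Choose $Y_1\in\KK^+_{2-k}$ with $Y_1|\TT=R_0$, and put $Y_g=Y_0+Y_1$. Then $Y_g|\TT=E^{[p]}$. Applying $U$ gives
\[
Y_g|(1-\beta U)(1-\beta'U)=0 .
\]
The second factor is invertible, so $Y_g|U=\beta^{-1}Y_g$. Hence $Y_g|(V-\beta)=Y_g|\TT=E^{[p]}$.

Since $Y_1g$ has no pole, $\Res(Y_gg)=\delta_g^{-1}$. By \eqref{adj}, $\Res(Y_g\cdot(g|V))=\beta^{-1}\delta_g^{-1}$. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Write $\mathbf g=\sum\mathbf a(n)q^n$. Let $\mathfrak m$ be the maximal ideal of $\I$ and $\kappa:\Z_p^\times\to\I^\times$ the weight character. Thus $\phi(\kappa(n))=n^k$, $\phi(\mathbf g)=g-\beta'g|V$ and $\phi(\mathbf a(p))=\beta$.

The Igusa tower defines line bundles $\omega^\kappa$ and $\omega^{2-\kappa}$ on the ordinary locus over $\I$. They carry the operator $V$, compatibly with specialization. The family $\mathbf g$ is a section of $\omega^\kappa$, and its twist
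\[
\mathbf E=\sum_{p\nmid n}n\,\kappa(n)^{-1}\mathbf a(n)q^n
\]
is a section of $\omega^{2-\kappa}$ \cite{Hi,Go}. We have $\phi(\mathbf E)=E^{[p]}$.

Let $\KK$ be the $\mathfrak m$-adically complete module of sections of $\omega^{2-\kappa}$ on the punctured formal neighbourhoods of the supersingular points. Each $\KK/\mathfrak m^n$ is flat, hence free, over $\I/\mathfrak m^n$. So any lift of a basis of $\KK/\mathfrak m$ is a topological basis of $\KK$.

By Lemma \ref{pole}(2) and \eqref{H}, the operator $V-\mathbf a(p)$ is injective on $\KK/\mathfrak m$. Hence it carries a topological basis to part of a topological basis. It therefore has a continuous $\I$-linear left inverse $\sigma$. Define
\[
\mathcal D:=\Res\big(\sigma(\mathbf E)\,\mathbf g\big)\in\I .
\]
This makes sense because the product has weight $2$.

The specialization of $\sigma$ at $\phi$ is a left inverse of $V-\beta$ on $\KK_{2-k}$. So it sends $E^{[p]}$ to $Y_g$. Proposition \ref{local} now gives $\phi(\mathcal D)=(1-\beta'/\beta)\,\delta_g^{-1}$.
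\end{proof}

\end{document}
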